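\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[Euler characteristics and PAC fields]{Euler characteristics and the
theory of pseudo-algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every perfect Hilbertian pseudo-algebraically closed (PAC)
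field carries an Euler characteristic on its definable sets, and that none
of these Euler characteristics is strong. The existence proof extends the
motivic realization of Denef and Loeser to this class of fields, with values
in the rational Grothendieck ring of varieties instead of motives. In the
opposite direction, we show that if a field has an Euler characteristic and
a small absolute Galois group, then this group is virtually metabelian, up
to a normal pro-$p$ subgroup in characteristic $p$. Consequently, a perfect
PAC field with free absolute Galois group of rank $e$ has an Euler
characteristic if and only if $e\leq 1$ or $e$ is infinite.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a field, with absolute Galois group $G_K$, and let $K_0(K)$ be
the Grothendieck ring of the sets definable over $K$ in the language of
rings (Section \ref{euler}). An Euler characteristic on $K$ is a morphism
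from $K_0(K)$ to a non-zero ring. One exists if and only if no definable set
is in definable bijection with itself minus a point. It is called strong if
it is multiplicative in fibrations. The standard example is the field $\R$,
where one counts the cells of a semi-algebraic set with alternating signs.

The problem of deciding which fields carry an Euler characteristic, or a
strong one, goes back to Kraj\'{\i}\v{c}ek \cite{Kr} and
Kraj\'{\i}\v{c}ek and Scanlon \cite{KS}. Finite, algebraically closed, real
closed and pseudo-finite fields have an Euler characteristic
\cite{Kr,KS,Jo}. Cluckers and Haskell used the valuation to show that
$p$-adic fields do not \cite{CH}; see also \cite{Cl}.

For pseudo-algebraically closed (PAC) fields, the known constructions
require a procyclic Galois group. Denef and Loeser \cite{DL} attached a
virtual Chow motive to every set definable in the theory of pseudo-finite
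fields of characteristic zero, and Nicaise \cite{Ni} gave a geometric
treatment over a base variety. Halupczok extended this realization, as well
as the measure on pseudo-finite fields, to perfect PAC fields with procyclic
Galois group \cite{Ha1,Ha2}. For larger Galois groups, Chatzidakis and
Ramsey constructed measures on definable sets \cite{CR1,CR2}, but these are
in general not invariant under definable bijections.

Here we settle the existence problem for the two classical families of PAC
fields beyond the procyclic case, namely the $e$-free fields and the perfect
Hilbertian ones. Recall that a profinite group is small if it has finitely
many open subgroups of each index. Finitely generated groups are small.

\begin{main}
Let $K$ be a field of characteristic exponent $p$.
\begin{enumerate}
\item If $K$ is perfect, Hilbertian and PAC, then $K$ has an Euler
characteristic.
\item If $G_K$ is small and $K$ has an Euler characteristic, then some open
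subgroup of $G_K$ is an extension of a metabelian group by a pro-$p$ group.
\item If $K$ is PAC and $S_3$ is a quotient of $G_K$, then $K$ has no strong
Euler characteristic.
\end{enumerate}
In particular, let $K$ be a perfect PAC field whose absolute Galois group is
free of rank $e$. Then $K$ has an Euler characteristic if and only if
$e\leq 1$ or $e$ is infinite, and it has no strong one if $e\geq 2$.
\end{main}

Part (1) applies, for instance, to the field obtained by adjoining
$\sqrt{-1}$ to the totally real algebraic numbers \cite[5.10.7]{Ja}. As far
as we know, it gives the first fields with an Euler characteristic and a
non-solvable absolute Galois group. Part (2) makes no PAC assumption. It may
be compared with the theorem in \cite{KS} that a field with a strong
\emph{ordered} Euler characteristic has absolute Galois group
$\widehat{\Z}$.

We deduce (1) from a motivic realization. Let $k$ be a field of
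characteristic zero, and let $HPAC_k$ be the class of Hilbertian PAC fields
containing $k$. We construct a ring morphism
$$K_0(HPAC_k)\rightarrow K_0(Var_k)\otimes\Q$$
which sends the set of points of a variety to the class of that variety.
Over a pseudo-finite field all decomposition groups are cyclic. Point counts
in a Galois cover then only see permutation characters, and this leads to
motives. Over a Hilbertian PAC field, decomposition groups are arbitrary.
Point counts see the whole Burnside ring, and one can stay with varieties.
To obtain an invariant for one fixed field, we must also annihilate the
varieties without rational points, and prove that something survives.

\vspace{8pt}

The article is organized as follows. In Section \ref{groth}, we use
symmetric powers to show that $K_0(K)$ is either zero or of characteristic
zero. In Section \ref{small}, we apply this to the group structures on
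projective spaces that come from field extensions, and we obtain (2)
(Theorem \ref{metab}). Section \ref{galois} describes definable sets over
Hilbertian PAC fields by counting functions. The realization morphism is
constructed in Section \ref{realization} (Theorem \ref{morph}), where we
also prove (1) (Theorem \ref{exist}). Finally, in Section \ref{strong}, we
derive (3) from two pencils of plane cubics (Theorem \ref{nostrong}).

We do not classify all PAC fields with an Euler characteristic. Among those
of characteristic zero with small Galois group, one case remains undecided:
that of a non-abelian group all of whose Sylow subgroups are procyclic (see
Corollary \ref{pac}).

\vspace{8pt}

All rings are commutative. A variety over a field is a reduced separated
scheme of finite type, and fibers and products carry their reduced
structure. A field is PAC if every geometrically integral variety over it
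has a rational point. If $p=1$, a pro-$p$ group is trivial.

\section{The Grothendieck ring of a field}\label{groth}
\subsection{Euler characteristics}\label{euler}
Let $K$ be a field. By a definable set we mean a subset of some $K^m$,
defined by a ring formula with parameters in $K$. The ring $K_0(K)$ is the
group completion of the semiring of definable sets up to definable
bijection, under disjoint union and product. We put $\LL=[K]$. If $Z$ is a
$K$-variety, we view $Z(K)$ as a definable set by cutting $Z$ into affine
pieces. A finite extension of $K$ is viewed as a definable set by choosing a
basis.

\begin{definition}
An Euler characteristic on $K$ is a ring morphism $\chi:K_0(K)\rightarrow R$
with $R\neq 0$. It is strong if $\chi(D)=r\chi(B)$ whenever $r\in R$ and
$D\rightarrow B$ is a definable map whose fibers $D_b$ satisfy $\chi(D_b)=r$
for all $b\in B$.
\end{definition}

\begin{definition}
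Two definable maps $D\rightarrow B$ and $D'\rightarrow B$ are fiberwise
isomorphic if, for each $b\in B$, there is a definable bijection
$D_b\rightarrow D'_b$. We denote by $J(K)$ the subgroup of $K_0(K)$
generated by the corresponding differences $[D]-[D']$.
\end{definition}

Taking products with a definable set shows that $J(K)$ is an ideal.

\begin{lemma}\label{killJ}
Every strong Euler characteristic $\chi$ vanishes on $J(K)$.
\end{lemma}
\begin{proof}
Let $D\rightarrow B$ and $D'\rightarrow B$ be fiberwise isomorphic, with
$D'\subset K^m$. Put
$$E=D\sqcup\{(b,y)\in B\times K^m\,|\,y\notin D'_b\}.$$
Every fiber of $E\rightarrow B$ has class $\LL^m$, so
$\chi(E)=\chi(\LL)^m\chi(B)$. On the other hand,
$[E]=[D]+\LL^m[B]-[D']$.
\end{proof}

\subsection{Symmetric powers}
For a definable set $D\subset K^m$, let $S^nD$ be the set of multisets of
$n$ elements of $D$. By unique factorization, a multiset
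$\{x_1,\ldots,x_n\}$ is determined by the coefficients of the polynomial
$$\prod_{i=1}^n\Big(T-\sum_{j=1}^m x_{ij}U_j\Big).$$
This makes $S^nD$ a definable set, functorially for definable maps. We have
definable bijections
$$S^n(D\sqcup D')\cong\coprod_{i+j=n}S^iD\times S^jD'.$$
Hence, as for Kapranov's zeta function of a variety \cite{Ka}, there is a
group morphism
$$\zeta:K_0(K)\rightarrow 1+tK_0(K)[[t]],\qquad
[D]\mapsto\sum_{n\geq 0}[S^nD]\,t^n,$$
from the additive group to the multiplicative one. The next proof is the
classical argument showing that a non-zero $\lambda$-ring has characteristic
zero.

\begin{lemma}\label{lambda}
Let $I$ be the zero ideal or the ideal $J(K)$. If $I$ contains the class of
an integer $N>0$, then $I=K_0(K)$.
\end{lemma}
\begin{proof}
We first check that $\zeta(I)\subset 1+tI[[t]]$. For the zero ideal this is
clear. If $D\rightarrow B$ is a definable map, then the fiber of
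$S^nD\rightarrow S^nB$ over the multiset with distinct elements $b_i$ of
multiplicities $n_i$ is $\prod_i S^{n_i}D_{b_i}$. So fiberwise isomorphic
maps have fiberwise isomorphic symmetric powers, and the inclusion holds for
$J(K)$ as well.

Now $\zeta(1)=(1-t)^{-1}$, so $\zeta(-N)=(1-t)^N$. The coefficient of $t^N$
is $\pm1$, and it belongs to $I$.
\end{proof}

\begin{cor}\label{charzero}
If $K$ has an Euler characteristic, then it has one with values in a field
of characteristic zero.
\end{cor}
\begin{proof}
By Lemma \ref{lambda}, the ring $K_0(K)\otimes\Q$ is non-zero. Divide by a
maximal ideal.
\end{proof}

For structures other than fields, the Grothendieck ring can have positive
characteristic \cite{El}.

\section{Fields with small absolute Galois group}\label{small}
\begin{theorem}\label{metab}
Let $K$ be a field of characteristic exponent $p$. Suppose that $G_K$ is
small and that $K_0(K)\neq 0$. Then there is a finite separable extension
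$F/K$ with the following property. Let $E$ be obtained from $F$ by adjoining
all roots of unity, and let $E'$ be obtained from $E$ by adjoining the
$n$-th roots of all its elements, for all $n$ prime to $p$. Then $G_{E'}$ is
a pro-$p$ group.

In particular, $G_F$ is an extension of the metabelian group
$\mathrm{Gal}(E'/F)$ by a pro-$p$ group.
\end{theorem}

We need three lemmas. By Corollary \ref{charzero}, we can fix an Euler
characteristic $\chi$ with values in a field of characteristic zero. We put
$q=\chi(\LL)$.

\subsection{Definable abelian groups}
\begin{lemma}\label{group}
Let $A$ be a definable abelian group with $\chi(A)\neq 0$, and let $\ell$ be
a prime. If $A/\ell A$ and the $\ell$-primary torsion subgroup
$A[\ell^\infty]$ are finite, then
$$A=A[\ell^\infty]+\ell A.$$
\end{lemma}
\begin{proof}
Choose $r$ such that $\ell^r$ kills $A[\ell^\infty]$, and put $B=\ell^rA$.
The subgroups $B$ and $\ell B$ are definable and of finite index in $A$.
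Decomposing into cosets, we find
$$\chi(A)=[A:B]\,\chi(B),\qquad \chi(B)=[B:\ell B]\,\chi(\ell B).$$
The first equality shows that $\chi(B)\neq 0$. Since $B$ has no
$\ell$-torsion, multiplication by $\ell$ is a definable bijection
$B\rightarrow\ell B$. The second equality therefore gives $B=\ell B$.

For $a\in A$ we can now write $\ell^ra=\ell^{r+1}a'$, and $a-\ell a'$ lies
in $A[\ell^\infty]$.
\end{proof}

Let $L/F'$ be an extension of degree $n$ between finite extensions of $K$.
Then $L^*/F'^*$ is a definable abelian group, with underlying set
$\Pro^{n-1}(F')$.

\begin{lemma}\label{proj}
There is a finite separable extension $F/K$ such that
$\chi(L^*/F'^*)\neq 0$ for all finite separable extensions
$F\subset F'\subset L$.
\end{lemma}
\begin{proof}
With $n=[L:F']$ and $Q=q^{[F':K]}$, we have
$$\chi(L^*/F'^*)=1+Q+\cdots+Q^{n-1}.$$
This can only vanish if $Q\neq 1$ and $Q^n=1$. If $q$ is not a root of
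unity, take $F=K$. Otherwise, choose $F$ such that the order of $q^{[F:K]}$
is minimal. Then $Q$ and $Q^n=q^{[L:K]}$ both have this same order.
\end{proof}

We fix such an $F$. For a prime $\ell\neq p$, we put $F_\ell=F(\mu_\ell)$ if
$\ell$ is odd, and $F_\ell=F(\mu_4)$ if $\ell=2$.

\begin{lemma}\label{torsion}
Let $L/F_\ell$ be a finite separable extension. The $\ell$-primary torsion
subgroup of $L^*/F_\ell^*$ is finite.
\end{lemma}
\begin{proof}
We may assume that $L/F_\ell$ is Galois, with group $G$. Let $\mu$ be the
group of roots of unity of $\ell$-power order in $L$. The map
$x\mapsto(\sigma(x)/x)_{\sigma\in G}$ embeds our subgroup in the group of
cocycles $Z^1(G,\mu)$. If $\mu$ is finite, we are done.

If $\mu$ is infinite, the $\ell$-adic cyclotomic character of $G_{F_\ell}$
has finite image. This image lies in the torsion-free group
$1+2\ell\Z_\ell$, so it is trivial. Hence $Z^1(G,\mu)=\mathrm{Hom}(G,\mu)$,
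which is finite.
\end{proof}

\subsection{Proof of Theorem \ref{metab}}
Let $M/E'$ be a finite separable extension, let $x\in M^*$, and let
$\ell\neq p$ be a prime. Put $L=F_\ell(x)$. Since $G_K$ is small, Kummer
theory shows that $L^*/L^{*\ell}$ is finite. By Lemmas \ref{proj} and
\ref{torsion}, we can apply Lemma \ref{group} to $L^*/F_\ell^*$. We obtain
$$x=uy^\ell,\qquad u,y\in L^*,\qquad u^{\ell^r}\in F_\ell^*\subset E$$
for some $r\geq 0$. An $\ell$-th root of $u$ is an $\ell^{r+1}$-th root of
an element of $E$, so it lies in $E'$. Hence $x$ is an $\ell$-th power in
$M$.

Since $\mu_\ell\subset E'$, it follows that no finite separable extension of
$E'$ has a cyclic extension of degree $\ell$. So no finite quotient of
$G_{E'}$ has an element of order $\ell$, and $G_{E'}$ is a pro-$p$ group.
\qed

\begin{cor}\label{efree}
If $G_K$ is free of finite rank $e\geq 2$, then $K_0(K)=0$.
\end{cor}
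\begin{proof}
The group $G_K$ is small. Its open subgroups are free of rank at least two,
so none of them is prosolvable.
\end{proof}

\begin{remark}
The absolute Galois group of a $p$-adic field is small, and it is not
virtually metabelian. So the theorem of Cluckers and Haskell \cite{CH} on
$p$-adic fields also follows from Theorem \ref{metab}.
\end{remark}

\subsection{PAC fields with small Galois group}
The first half of the next statement is essentially due to Halupczok.

\begin{cor}\label{pac}
Let $K$ be a perfect PAC field of characteristic exponent $p$, with small
absolute Galois group. If $G_K$ is procyclic, then $K_0(K)\neq 0$. If
$K_0(K)\neq 0$, then the Sylow $\ell$-subgroups of $G_K$ are procyclic for
all $\ell\neq p$.
\end{cor}
\begin{proof}
The group $G_K$ is projective \cite[11.6.2]{FJ}, so its Sylow
$\ell$-subgroups are free pro-$\ell$ groups. If $K_0(K)\neq 0$ and
$\ell\neq p$, they are virtually metabelian by Theorem \ref{metab}, hence of
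rank at most one.

Now suppose that $G_K$ is procyclic, say $G_K=\prod_{\ell\in P}\Z_\ell$. By
\cite[23.1.1]{FJ}, there is a pseudo-finite field $M\supset K$ such that the
restriction $G_M\rightarrow G_K$ is the projection of $\widehat{\Z}$ onto
this factor. Let $M'$ be the fixed field of the same factor, viewed as a
subgroup of $G_M$. It is perfect and PAC, and $G_{M'}\rightarrow G_K$ is an
isomorphism. So $M'$ is an elementary extension of $K$ \cite[\S 20.3]{FJ}.

For every definable $D\subset K^m$, the set $D(M')\cap M^m$ is definable in
$M$, by \cite[Theorem 1.3]{Ha2}. Bijections definable over $K$ commute with
$\mathrm{Gal}(M'/M)$, so they restrict to these sets. We obtain a ring
morphism $K_0(K)\rightarrow K_0(M)$, and $K_0(M)\neq 0$ by \cite{Kr,Jo}.
\end{proof}

\section{Galois stratifications over Hilbertian PAC fields}\label{galois}
\subsection{Galois covers}
A PAC field is Hilbertian if and only if every finite embedding problem for
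its absolute Galois group has a surjective solution. This is due to Roquette
\cite[27.3.3]{FJ} in one direction, and to Fried and V\"olklein \cite{FV}
and Pop \cite{Po} in the other. In particular, a PAC field with free Galois
group of infinite rank is Hilbertian. A Hilbertian PAC field is a Frobenius
field in the sense of \cite{FHJ}, and every finite group is a Galois group
over it.

We treat two situations at once. Let $k$ be a field, and let $\Cc$ be one of
the following classes:
\begin{itemize}
\item[(a)] the class $HPAC_k$ of all perfect Hilbertian PAC fields
containing $k$;
\item[(b)] the class $\{k\}$, where $k$ is itself perfect, Hilbertian and
PAC.
\end{itemize}
A definable subset $D$ of $\A^m_k$ is given by a ring formula over $k$, and
it assigns a set $D(M)\subset M^m$ to each $M\in\Cc$. Definable maps and
bijections are required to be such in every $M\in\Cc$. We denote the
resulting Grothendieck ring by $K_0(\Cc)$. In case (b), it is $K_0(k)$.

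A Galois cover $Y/X$ with group $G$ is a finite \'etale Galois morphism of
integral normal varieties. A point $x$ of $X$ with values in a field $M$ has
a decomposition group $H_x\subset G$, defined up to conjugation. For every
subgroup $H$ of $G$, the number of lifts of $x$ to $(Y/H)(M)$ is the number
of fixed points
\begin{equation}\label{marks}
|(G/H)^{H_x}|.
\end{equation}
It is non-zero exactly when $H_x$ is conjugate to a subgroup of $H$.

We quote two results of Fried, Haran and Jarden \cite{FHJ}; see
\cite[24.1.4 and 30.5.2]{FJ}.

\begin{prop}\label{density}
Let $M$ be a perfect Hilbertian PAC field, and let $Y/X$ be a Galois cover
of $M$-varieties, with group $G$. Let $H$ be a subgroup of $G$ such that
$Y/H$ is geometrically irreducible. Then the points of $X(M)$ with
decomposition group $H$ are dense in $X$.
\end{prop}

Since $Y/H$ is normal and integral, the hypothesis holds as soon as $Y/H$
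has an $M$-rational point.

\begin{prop}[Quantifier elimination]\label{qe}
Let $D$ be a definable subset of $\A^m_k$. There is a finite partition of
$\A^m_k$ into locally closed subvarieties $X$, each equipped with a Galois
cover $Y/X$ and a conjugation-stable set $Con(X)$ of subgroups of its Galois
group, such that for all $M\in\Cc$ and $x\in X(M)$,
$$x\in D(M)\iff H_x\in Con(X).$$
\end{prop}

Such data form a Galois stratification for $D$. The partition may be refined
into smaller integral normal strata. Over each of them one takes a connected
component of the restricted cover, and keeps those members of $Con(X)$ that
stabilize it.

\begin{lemma}\label{realize}
Let $Y/X$ be a Galois cover of $k$-varieties with group $G$, and let $H$ be
a subgroup of $G$. In case (b), assume that $(Y/H)(k)\neq\emptyset$. Then
$H$ is the decomposition group of a point of $X(M)$, for some $M\in\Cc$.
\end{lemma}
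\begin{proof}
Case (b) follows from Proposition \ref{density}. In case (a), choose a
surjection from the free profinite group $\widehat{F}_\omega$ of countable
rank onto $H$. By \cite[23.1.1]{FJ}, the field $k(Y)^H$ has a perfect PAC
extension $M$, linearly disjoint from $k(Y)$, with
$G_M\cong\widehat{F}_\omega$. The inclusion $k(X)\subset M$ gives the
required point.
\end{proof}

\subsection{Definable sets with finite fibers}
The following argument adapts one used by Nicaise for pseudo-finite fields
\cite[\S 8]{Ni}.

\begin{lemma}\label{finite}
Let $\pi:\A^{m+n}_k\rightarrow\A^m_k$ be the projection, and let $D$ be a
definable subset of $\A^{m+n}_k$. Suppose that $D(M)\rightarrow M^m$ has
finite fibers for every $M\in\Cc$. Then $D$ is contained in a constructible
subset of $\A^{m+n}_k$ which is quasi-finite over $\A^m_k$.
\end{lemma}
\begin{proof}
Take a Galois stratification for $D$. After refining it, we may assume that
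for each stratum $X$, the non-empty reduced geometric fibers of $\pi|_X$ are
smooth, of some pure dimension $d_X$. Indeed, after a finite purely
inseparable base change, the reduced generic fiber of $X$ over the closure
of its image becomes generically smooth. So the condition holds on a dense
open subset of $X$, and Noetherian induction applies.

We claim that $D$ only meets strata with $d_X=0$. Let $x\in X(M)\cap D(M)$,
and let $Z$ be the connected component of $x$ in the fiber of $\pi|_X$ over
$\pi(x)$. Since $M$ is perfect, $Z$ is a smooth $M$-variety of dimension
$d_X$. Let $Y'$ be a connected component of the pull-back of the cover $Y/X$
to $Z$, and let $H$ be a decomposition group of $x$ in $Y'/Z$.

The quotient $Y'/H$ has an $M$-rational point. By Proposition \ref{density},
the points of $Z(M)$ with decomposition group $H$ are dense in $Z$. They all
belong to $D(M)$ and lie over $\pi(x)$. Hence $d_X=0$.
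\end{proof}

\subsection{Counting functions}
\begin{definition}\label{target}
We denote by $\V(\Cc)$ the quotient of the Grothendieck ring of varieties
$K_0(Var_k)$ by the subgroup generated by
\begin{itemize}
\item the differences $[Z]-[Z']$, for universal homeomorphisms
$Z\rightarrow Z'$;
\item the classes $[Z]$ such that $Z(M)=\emptyset$ for all $M\in\Cc$.
\end{itemize}
\end{definition}

This subgroup is an ideal. In case (a), Lemma \ref{realize} shows that every
non-empty variety has a point in some $M\in\Cc$. In characteristic zero,
universal homeomorphisms are piecewise isomorphisms. So if $k$ has
characteristic zero, then
$$\V(HPAC_k)=K_0(Var_k).$$

\begin{definition}
A virtual cover of a $k$-variety $X$ is a finite formal sum
$\alpha=\sum_i a_iZ_i$, where $a_i\in\Q$ and each $Z_i$ is a $k$-variety
with a quasi-finite morphism to $X$. Its class is
$$[\alpha]=\sum_i a_i[Z_i]\in\V(\Cc)\otimes\Q.$$
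Its counting function is given, for $M\in\Cc$ and $x\in X(M)$, by
$$n_\alpha(x)=\sum_i a_i\,|\{z\in Z_i(M)\,|\,z\mapsto x\}|.$$
\end{definition}

\begin{lemma}\label{present}
The characteristic function of a definable subset $D$ of $\A^m_k$ is the
counting function of a virtual cover of $\A^m_k$.
\end{lemma}
\begin{proof}
Let $Y/X$ be one of the covers in a Galois stratification for $D$, and let
$G$ be its group. The matrix of the numbers $|(G/H)^{H'}|$, indexed by the
conjugacy classes of subgroups of $G$, is Burnside's table of marks. If we
order the subgroups by size, it is triangular with non-zero diagonal. So
there are $a_H\in\Q$ such that $\sum_H a_H|(G/H)^{H'}|$ is $1$ for
$H'\in Con(X)$, and $0$ for all other $H'$.

By (\ref{marks}), the counting function of $\sum_H a_H\,(Y/H)$ is the
characteristic function of $D\cap X$. Now take the sum over all strata.
\end{proof}

The next lemma is where we use that non-cyclic decomposition groups occur.

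\begin{lemma}\label{unique}
The class of a virtual cover depends only on its counting function.
\end{lemma}
\begin{proof}
Let $\alpha=\sum a_iZ_i$ be a virtual cover of $X$ with $n_\alpha=0$. We
have to show that $[\alpha]=0$. The hypothesis passes to locally closed
subvarieties of $X$. So, by Noetherian induction, we may replace $X$ by any
non-empty open subvariety.

We may thus assume that $X$ is integral and normal, and that each
$Z_i\rightarrow X$ is a universal homeomorphism $Z_i\rightarrow Z_i'$
followed by a finite \'etale morphism. The fields in $\Cc$ are perfect, so
replacing $Z_i$ by $Z'_i$ changes neither $n_\alpha$ nor $[\alpha]$. Choose
a Galois cover $Y/X$, with group $G$, which splits all the $Z'_i$.
Decomposing into connected components, we may assume that
$$\alpha=\sum_H b_H\,(Y/H),$$
where $H$ runs over representatives of the conjugacy classes of subgroups of
$G$.

Call $H$ visible if $Y/H$ has a point in some $M\in\Cc$. If $H$ is not
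visible, then $[Y/H]=0$ in $\V(\Cc)$. So it suffices to show that $b_H=0$
for every visible $H$. If this fails, choose a visible $H$ of maximal order
with $b_H\neq 0$. By Lemma \ref{realize}, there is a point $x\in X(M)$, for
some $M\in\Cc$, with decomposition group $H$.

Only subgroups containing a conjugate of $H$ contribute to $n_\alpha(x)$.
These are visible, so by maximality the only non-zero contribution comes
from $H$ itself. We get
$$0=n_\alpha(x)=b_H\,|(G/H)^H|\neq 0,$$
a contradiction.
\end{proof}

\section{A motivic realization for Hilbertian PAC fields}\label{realization}
\subsection{The realization morphism}
We keep the notation of Section \ref{galois}.

\begin{theorem}\label{morph}
There is a unique ring morphism
$$\chi_{\Cc}:K_0(\Cc)\rightarrow\V(\Cc)\otimes\Q$$
with the following properties.
\begin{itemize}
\item[(i)] For every $k$-variety $Z$, the definable set $M\mapsto Z(M)$ is
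mapped to $[Z]$.
\item[(ii)] If $f:D\rightarrow D'$ is a definable map, all of whose fibers
have the same finite cardinality $r$ in every $M\in\Cc$, then
$\chi_{\Cc}(D)=r\,\chi_{\Cc}(D')$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{present}, the characteristic function of a definable subset
$D$ of $\A^m_k$ is $n_\alpha$, for some virtual cover $\alpha=\sum a_iZ_i$.

\textit{1. Uniqueness.} Partition $\A^m_k$ into finitely many definable sets
$D_j$ on which each $n_{Z_i}$ takes a constant value $r_{ij}$. Properties
(i) and (ii) give $[Z_i]=\sum_j r_{ij}\chi_{\Cc}(D_j)$. Multiplying by $a_i$
and summing, we find $\chi_{\Cc}(D)=[\alpha]$.

\textit{2. Existence.} We put $\chi_{\Cc}(D)=[\alpha]$. This does not depend
on $\alpha$, by Lemma \ref{unique}. Taking sums and products of virtual
covers, we see that $\chi_{\Cc}$ respects disjoint unions and products.
Property (i) is clear. It remains to prove (ii), since the case $r=1$ is
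invariance under definable bijections.

Let $D\subset\A^m_k$ and $D'\subset\A^n_k$, and let
$\Gamma\subset\A^{m+n}_k$ be the graph of $f$. We apply Lemma \ref{finite}
to both projections, and intersect the resulting sets. This gives a
constructible set $W\supset\Gamma$ which is quasi-finite over $\A^m_k$ and
over $\A^n_k$.

Let $\gamma=\sum c_iZ_i$ be a virtual cover of $\A^{m+n}_k$ whose counting
function is the characteristic function of $\Gamma$. Partition $W$ into
locally closed subvarieties, and replace each $Z_i$ by the disjoint union of
its restrictions to these. This does not change $n_\gamma$, which vanishes
outside $W$.

Now each $Z_i$ is quasi-finite over both factors. Composing with the
projections, we obtain virtual covers $\alpha$ of $\A^m_k$ and $\alpha'$ of
$\A^n_k$, with $[\alpha]=[\gamma]=[\alpha']$. Their counting functions are
obtained by summing $n_\gamma$ along the fibers of the projections. So
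$n_\alpha$ is the characteristic function of $D$, and $n_{\alpha'}$ is $r$
times that of $D'$. By Lemma \ref{unique},
$$\chi_{\Cc}(D)=[\alpha]=[\alpha']=r\,\chi_{\Cc}(D').\qedhere$$
\end{proof}

\begin{cor}
If $k$ has characteristic zero, then the ring $K_0(Var_k)\otimes\Q$ is a
retract of $K_0(HPAC_k)\otimes\Q$.
\end{cor}

\begin{example}
Let $Y/X$ be a Galois cover with group $G=(\Z/2)^2$, and let $Y_1,Y_2,Y_3$
be the intermediate double covers. The set $D$ of points of $X$ with
decomposition group $G$ satisfies
$$\chi_{\Cc}(D)=[X]-\tfrac12\big([Y_1]+[Y_2]+[Y_3]\big)+\tfrac12[Y].$$
Over a pseudo-finite field, the same formula defines the empty set.
\end{example}

From now on, $K$ is a perfect Hilbertian PAC field, and we write $\V(K)$ for
$\V(\{K\})$. We still have to show that $\V(K)\otimes\Q$ is not the zero
ring.

Call a $K$-variety \emph{induced} if it admits a $K$-morphism to $\Spec L$,
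for some finite field extension $L\neq K$. A $K$-variety without rational
points is a finite disjoint union of locally closed induced subvarieties.
Indeed, cut it into integral normal pieces. Since $K$ is PAC, it is not
algebraically closed in the function field of any piece. By normality, the
elements algebraic over $K$ are regular functions on that piece.

\subsection{Characteristic zero}
Let $SB_K$ be the monoid of stable birational classes of geometrically
integral $K$-varieties. We use a variant of the measure of Larsen and Lunts
\cite{LL}.

\begin{prop}\label{sb}
If $K$ has characteristic zero, there is a ring morphism
$\V(K)\rightarrow\Z[SB_K]$ which maps every smooth, projective,
geometrically connected variety to its stable birational class.
\end{prop}
\begin{proof}
By \cite[Theorem 3.1]{Bi}, the group $K_0(Var_K)$ is generated by the
classes of smooth projective varieties, subject to $[\emptyset]=0$ and to
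the relations
$$[Bl_YX]-[E]=[X]-[Y].$$
Here $Y\subset X$ is a smooth closed subvariety, and $E$ is the exceptional
divisor. For $X$ smooth and projective, let $sb(X)$ be the sum of the stable
birational classes of those connected components of $X$ which are
geometrically connected.

To check the relations, we may assume that $X$ is connected and $Y\neq X$.
Then $Bl_YX$ is birational to $X$, and $E$ is a projective bundle over $Y$.
So $sb(Bl_YX)=sb(X)$ and $sb(E)=sb(Y)$.

A smooth connected variety which is not geometrically connected is induced,
and so is its product with any variety. It follows that $sb$ is
multiplicative. If $Z$ is induced from $L$, then $[Z]$ is a linear
combination of classes of smooth projective $L$-varieties. None of these has
a component which is geometrically connected over $K$, so $sb(Z)=0$. Hence
$sb$ factors through $\V(K)$.
\end{proof}

Combining this with Theorem \ref{morph}, we obtain the following.

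\begin{cor}
Let $K$ be a Hilbertian PAC field of characteristic zero, and let $X$ and
$X'$ denote smooth, projective, geometrically connected $K$-varieties.
\begin{enumerate}
\item There is an Euler characteristic $\chi:K_0(K)\rightarrow\Q$ such that
$\chi(X(K))=1$ for all $X$.
\item If there is a definable bijection $X(K)\rightarrow X'(K)$, then $X$
and $X'$ are stably birational.
\end{enumerate}
\end{cor}

\subsection{Arbitrary characteristic}
To avoid resolution of singularities, we use Berkovich spaces. We need the
following theorem of Hrushovski and Loeser
\cite[Theorem 11.1.1 and \S\S 14.1--14.2]{HL}. Let $V$ be a projective
variety over a complete non-archimedean field, with an action of a finite
group $G$. Then $V^{an}$ admits a $G$-equivariant strong deformation
retraction onto a compact skeleton, on which $G$ acts by definable maps.

The fixed locus of $G$ in the skeleton is therefore a finite simplicial
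complex, and it is a deformation retract of $(V^{an})^G$. So the rational
cohomology of the compact space $(V^{an})^G$ is finite dimensional.

\begin{prop}\label{berk}
The ring $\V(K)\otimes\Q$ is non-zero.
\end{prop}
\begin{proof}
Let $L/K$ be a finite Galois extension, with group $G$. For a $K$-variety
$Z$, we view $Z\times_K L((t))$ as a variety over $K((t))$ with an action of
$G$, and we put
$$\Phi_L(Z)=\big((Z\times_K L((t)))^{an}\big)^G.$$
This is a locally compact Hausdorff space. If $Z'\subset Z$ is a closed
subvariety, then $\Phi_L(Z')$ is closed in $\Phi_L(Z)$, with complement
$\Phi_L(Z\setminus Z')$. So we have a long exact sequence in rational
cohomology with compact supports.

The cohomology of $\Phi_L(Z)$ is finite dimensional for projective $Z$. By
the exact sequence, the same holds for affine $Z$, and then for all $Z$.
Hence
$$\mu_L(Z)=\sum_i(-1)^i\dim H^i_c(\Phi_L(Z),\Q)$$
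defines a group morphism $\mu_L:K_0(Var_K)\rightarrow\Z$. It satisfies
$\mu_L(1)=1$.

A universal homeomorphism induces a homeomorphism of Berkovich spaces, so it
preserves $\mu_L$. If $Z$ is induced from a subfield $L'$ of $L$, then
$(Z\times_KL((t)))^{an}$ maps equivariantly to the $G$-set
$\mathrm{Hom}_K(L',L)$. This set has no fixed point, so $\mu_L(Z)=0$.

Now let $N$ be an integer whose image in $\V(K)$ is zero. In $K_0(Var_K)$,
it is a linear combination of finitely many differences coming from
universal homeomorphisms, and finitely many classes of induced varieties.
Choose $L$ so large that all these varieties are induced from subfields of
$L$. Applying $\mu_L$, we find $N=0$.
\end{proof}

\begin{theorem}\label{exist}
Every perfect Hilbertian PAC field has an Euler characteristic.
\end{theorem}
\begin{proof}
By Proposition \ref{berk}, the morphism of Theorem \ref{morph} in case (b)
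takes its values in a non-zero ring.
\end{proof}

\section{Strong Euler characteristics}\label{strong}
The Euler characteristic of Theorem \ref{exist} is multiplicative for maps
with finite fibers of constant size. We now show that no Euler
characteristic on such a field is multiplicative for all fibrations.

\begin{theorem}\label{nostrong}
Let $K$ be a PAC field such that $S_3$ is a quotient of $G_K$. Then
$J(K)=K_0(K)$. In particular, $K$ has no strong Euler characteristic.
\end{theorem}

Fix a surjection $\rho:G_K\rightarrow S_3$. Let $\rho'$ be the composition
of $\rho$ with the retraction of $S_3$ onto a subgroup of order two. These
morphisms define two cubic \'etale $K$-algebras: a field $A$, and a product
$A'=K\times L$, where $L/K$ is a separable quadratic extension.

For $B\in\{A,A'\}$ and $t\in K^*$, we consider the cubic curve
$$C_{B,t}:\quad N_{B/K}(x)=t\,\Tr_{B/K}(x)^3$$
in the projective plane of lines in $B$. It is the twist, by $\rho$ or by
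$\rho'$, of the curve
$$C_t:\quad xyz=t(x+y+z)^3,$$
on which $S_3$ acts by permuting the coordinates.

\begin{lemma}\label{cubic}
For every $t\in K^*$, there is a definable bijection
$C_{A,t}(K)\rightarrow C_{A',t}(K)$.
\end{lemma}
\begin{proof}
At a singular point of $C_t$, we have $yz=xz=xy=3t(x+y+z)^2$. If this common
value is zero, then two coordinates vanish, and the point does not lie on
$C_t$. Otherwise $x=y=z$ and $27t=1$. We distinguish two cases.

\textit{Case 1: $27t\neq 1$.} The curve $C_t$ is smooth, of genus one. The
fixed points of a $3$-cycle in the plane are the points
$(1:\omega:\omega^2)$ with $\omega^3=1$, and none of them lies on $C_t$. An
automorphism of a genus one curve without geometric fixed points is a
translation. Hence $S_3$ acts on the Jacobian of $C_t$ through the sign
character.

Since $\rho$ and $\rho'$ have the same sign, $C_{A,t}$ and $C_{A',t}$ have
isomorphic Jacobians. Both curves have a rational point, because $K$ is PAC.
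So they are isomorphic.

\textit{Case 2: $27t=1$.} Here the characteristic is not $3$. In the affine
coordinates $(x,y,z)=(1+u,1+v,1-u-v)$, the equation of $C_t$ is
$$u^2+uv+v^2+uv(u+v)=0.$$
So $C_t$ is an irreducible cubic with a node. On each twist the node is
rational. Projection from it identifies the smooth locus with $\Pro^1_K$
minus the two tangent directions.

The alternating group $A_3$ acts trivially on the set of these two
directions, so this is the same Galois set for both twists. Hence both sets
of rational points consist of the node, together with $\Pro^1(K)$ minus the
same number of points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nostrong}]
For $B\in\{A,A'\}$, put
$$D_B=\{(t,x)\,|\,t\in K^*,\ x\in C_{B,t}(K)\}.$$
By Lemma \ref{cubic}, the difference $[D_A]-[D_{A'}]$ lies in $J(K)$. We
compute it by projecting to the $x$-coordinate.

If $\Tr(x)\neq 0$, we normalize $\Tr(x)=1$, and then $t=N(x)$. If
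$\Tr(x)=0$, then $N(x)=0$ and $t$ is arbitrary. So
$$[D_B]=[\{x\in B\,|\,\Tr(x)=1,\ N(x)\neq 0\}]+c_B(\LL-1),$$
where $c_B$ is the number of rational points of the projective plane with
$\Tr=N=0$.

Since $A$ is a field, its norm has no non-trivial zero, and $[D_A]=\LL^2$.
For $x=(u,v)$ in $A'=K\times L$, we have
$$\Tr(x)=u+\Tr_{L/K}(v),\qquad N(x)=u\,N_{L/K}(v).$$
In the affine plane $\Tr(x)=1$, the norm vanishes on the line $u=0$ and at
the point $(1,0)$. Moreover $c_{A'}=1$, the point being given by
$u=\Tr_{L/K}(v)=0$. Hence
$$[D_{A'}]=(\LL^2-\LL-1)+(\LL-1)=\LL^2-2.$$
So $2\in J(K)$, and Lemma \ref{lambda} gives $J(K)=K_0(K)$. The last
assertion follows from Lemma \ref{killJ}.
\end{proof}

This proves the three parts of the Main theorem. Its final assertion follows
from Corollary \ref{pac} for $e\leq 1$, from Corollary \ref{efree} for
finite $e\geq 2$, and from Theorems \ref{exist} and \ref{nostrong} for
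infinite $e$.

\end{document}
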